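\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newenvironment{sis}{\left\{\begin{aligned}}{\end{aligned}\right.}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\um}{\underline{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\ti}{\widetilde}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

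\begin{document}

\title{Deformations of the Melikian Lie algebras of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the deformations of all the Melikian algebras $M(n_1,n_2)$ in characteristic $5$. The infinitesimal deformations form a space of dimension $3(n_1+n_2)-1$ and are unobstructed. We construct the versal deformation, identify its fibres, and show that no Melikian algebra lifts modulo $25$.
\end{abstract}

\maketitle

\section{Introduction}

For every pair $\un=(n_1,n_2)$ of positive integers there is a simple Lie algebra $M(\un)$ of dimension $5^{n_1+n_2+1}$ in characteristic $5$, discovered by Melikian \cite{MEL}. By the classification completed in \cite{PS}, these are the only finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $p>3$ that are neither classical nor of Cartan type. Only the smallest one, $M(1,1)$, is restricted.

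The infinitesimal deformations of a Lie algebra $L$ are classified by $H^2(L,L)$. For $p\geq 5$ this group vanishes for the classical algebras (Rudakov \cite{RUD}), and Viviani determined it for the restricted algebras of Cartan type (\cite{VIV1}, \cite{VIV2}). He also proved in \cite{VIV3} that for $M(1,1)$ it has dimension $5$, with a basis given by the squaring operation $\Sq$. Among non-restricted algebras, the Witt series was studied by Dzhumadil'daev and Kostrikin (\cite{DK}, \cite{DZ}). We know of no computation for a Melikian algebra other than $M(1,1)$.

Our main result covers the whole family. Besides the squares it involves a second kind of cocycle, denoted by $\psi_1$ and $\psi_2$, which is absent in the restricted case. The definitions are in Section 2.

\begin{theo}\label{main}
Let $F$ be a field of characteristic $5$ and let $L=M(n_1,n_2)$. Then
$$\dim_F H^2(L,L)=3(n_1+n_2)-1,$$
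and a basis is given by the classes of the following cocycles, where $i,l\in\{1,2\}$:
$$\Sq(1),\qquad \Sq(\tD_i),\qquad \Sq(D_i^{5^j})\ \ (0\leq j<n_i),\qquad \psi_l(D_i^{5^j})\ \ (1\leq j<n_i).$$
\end{theo}

We then integrate all these classes. Let $X_d$ be the scheme of Lie brackets on $F^d$. A Lie algebra $L'$ \emph{degenerates} to $L$ if $L$ lies in the closure of the ${\rm GL}_d$-orbit of $L'$.

\begin{theo}\label{global}
Let $F$ be algebraically closed of characteristic $5$, let $L=M(n_1,n_2)$ and let $d=\dim L$.
\begin{itemize}
\item[(a)] The deformations of $L$ over $F$-algebras are unobstructed. The miniversal one is the family of Proposition \ref{versal}, over a power series ring in $3(n_1+n_2)-1$ variables.
\item[(b)] The Melikian algebras of dimension $d$ form a smooth irreducible open subscheme of $X_d$.
\item[(c)] A Lie algebra degenerates to $L$ if and only if it is isomorphic to $M(m_1,m_2)$ with
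$$m_1+m_2=n_1+n_2\quad\text{and}\quad |m_1-m_2|\leq |n_1-n_2|.$$
In particular, the orbit of $L$ is open if and only if $|n_1-n_2|\leq 1$.
\item[(d)] Let $R$ be a commutative local ring whose residue field is a subfield of $F$. If there is a Lie algebra $\LL$ over $R$, free as a module, with $\LL\otimes_RF\cong L$, then $5=0$ in $R$.
\end{itemize}
\end{theo}

The problems of passing to arbitrary heights and of finding the versal deformation were raised in \cite{VIV4} for the simple finite group schemes attached to simple Lie algebras; here we consider the Lie algebras themselves. In the direction opposite to (c), $M(1,1)$ is known to be a deformation of a Poisson algebra (see \cite{MZ}).

Like the proofs in \cite{KUZ} and \cite{VIV3}, ours uses Hochschild--Serre spectral sequences. The main one is relative to the subalgebra $M=M(1,1)$ of $L$, with coefficients in the union $\MM$ of all the Melikian algebras. This is close in spirit to the treatment of the Zassenhaus algebras by Zusmanovich \cite{ZUS}, who follows Kuznetsov in viewing them as deformations of current algebras over the Witt algebra. The method requires the self-extensions of the adjoint module of $M$ as well as $H^2(M,M)$. We find both at once by deforming $M$ together with its adjoint module. In this way the theorem of \cite{VIV3} is not assumed, and it receives a short new proof.

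Section 2 fixes the notation, and Section 3 divides the proof of Theorem \ref{main} into four steps. These occupy Sections 4--7. Theorem \ref{global} is proved in Section 8.

\section{Notations}

\subsection{The Melikian algebras}

Throughout, $F$ is a field of characteristic $5$. Let $A(\infty)$ be the divided power algebra with basis $x_1^{(a)}x_2^{(b)}$ ($a,b\geq0$) and with its usual derivations $D_1,D_2$. The subalgebra $A(\un)$ is the common kernel of the two derivations
$$\Delta_i:=D_i^{5^{n_i}}.$$
For a subalgebra $A$ stable under $D_1$ and $D_2$, let $W(A)=AD_1\oplus AD_2$ be the Lie algebra of vector fields, and let $\ti{W}(A)$ be a second copy of this $A$-module. The bracket of $W(A)$ is extended to
$$M(A)=A\oplus W(A)\oplus\ti{W}(A)$$
by the formulas below, in which ${\rm div}(f_1D_1+f_2D_2)=D_1(f_1)+D_2(f_2)$:
\begin{equation}\label{bracket}
\begin{sis}
&[D,\ti{E}]=\ti{[D,E]}+2\,{\rm div}(D)\ti{E},\qquad [D,f]=D(f)-2\,{\rm div}(D)f,\\
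&[f_1\tD_1+f_2\tD_2,\,g_1\tD_1+g_2\tD_2]=f_1g_2-f_2g_1,\qquad [f,\ti{E}]=fE,\\
&[f,g]=2\,(gD_2(f)-fD_2(g))\tD_1+2\,(fD_1(g)-gD_1(f))\tD_2.
\end{sis}
\end{equation}
We fix $\un$, put $n=n_1+n_2$, and write
$$M:=M(1,1)\ \subset\ L:=M(\un):=M(A(\un))\ \subset\ \MM:=M(A(\infty)).$$
These are Lie algebras, and $M$ is simple over every extension of $F$ (see \cite[Section 4.3]{STR}). When computing in $M$ we write $x=x_1$, $y=x_2$ and use ordinary powers, so that $A(1,1)=F[x,y]/(x^5,y^5)$.

The $A$-module $M(A)$ is free with basis
$$\NN:=\{D_1,D_2,1,\tD_1,\tD_2\}.$$
We identify elements with the inner derivations they define. Then $D_i$ acts by differentiating coefficients, and
$$\EE:=\{D_i^{5^j}\ :\ i=1,2,\ 1\leq j<n_i\}$$
is a set of $n-2$ derivations of $L$ which vanish on $M$. Differentiation is surjective on the divided powers in one variable. Hence, for all $q_1,q_2\geq1$, the Koszul complex
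\begin{equation}\label{koszul}
\MM\xrightarrow{(D_1^{q_1},\,D_2^{q_2})}\MM\oplus\MM\xrightarrow{(D_2^{q_2},\,-D_1^{q_1})}\MM\longrightarrow0
\end{equation}
is exact.

The algebra $\MM$ is bigraded by a \emph{degree} $k$ and a \emph{weight} $w$. The elements of $\NN$, in the order above, have bidegrees
$$(-3,-1),\quad(-3,1),\quad(-2,0),\quad(-1,-1),\quad(-1,1),$$
and a coefficient $x_1^{(a)}x_2^{(b)}$ adds $(3a+3b,a-b)$. A single subscript refers to the degree. Thus $\NN$ is a basis of $M_{<0}$, and $M_{-3}$ is central in $M_{<0}$. The subalgebra $M_0=\langle x_iD_j\rangle_F$ acts on $M_{-1}$ as the full $\mathfrak{gl}(M_{-1})$. Moreover $M_1=\langle x,y\rangle_F$ and $M_2=\langle x_i\tD_j\rangle_F$. The weights of $M$ lie between $-5$ and $5$, and its top degree is $23$. We shall often use the element
$$\omega:=x^4y^4\tD_2\in M_{23,1}.$$
Linear changes of variables give an action of ${\rm SL}_2$ on $\MM$ by automorphisms preserving $M$. The Weyl element exchanges the indices $1$ and $2$ up to signs, and sends $w$ to $-w$.

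The following fact is contained in \cite[Section 6]{VIV3}.

\begin{lem}\label{gen}
The Lie algebra $M$ is generated by $M_{\leq2}$.
\end{lem}
\begin{proof}
We show that for $k\geq3$ the space $M_k$ lies in the subalgebra generated by $M_{<k}$. If $k\not\equiv2 \pmod 3$, use $[x_i,\ti E]=x_iE$ and $[x_i\tD_1,f\tD_2]=x_if$. Otherwise, by symmetry, it is enough to obtain $f\tD_2$ for $f=x^ay^b$. The formula $[fD_2,y\tD_2]=(b+1)f\tD_2$ does this for $b\neq4$, and its mirror image gives $f\tD_1$ for $a\neq4$. For $b=4$, use $[xD_2,f\tD_1]=4x^{a+1}y^3\tD_1-f\tD_2$ if $a\leq2$, and $[x^2D_1,x^{a-1}y^4\tD_2]=(a+3)f\tD_2$ if $a=3,4$.
\end{proof}

\subsection{Cohomology of Lie algebras}

We use the Chevalley--Eilenberg complex, with $\d g(a,b)=a\cdot g(b)-b\cdot g(a)-g([a,b])$ on $1$-cochains. Recall that $\Ext^1_\g(V,V')=H^1(\g,\Hom(V,V'))$. A subalgebra $\h\subset\g$ gives the spectral sequence of \cite{HS}:
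\begin{equation}\label{HS}
E_1^{r,s}=H^s(\h,C^r(\g/\h,V))\Longrightarrow H^{r+s}(\g,V),\qquad E_2^{r,0}=H^r(\g,\h;V).
\end{equation}
The last group is computed by the \emph{relative} cochains, those which are $\h$-invariant and vanish whenever one argument lies in $\h$.

Cochains inherit the bigrading. The elements $3(xD_1+yD_2)$ and $xD_1-yD_2$ act in bidegree $(k,w)$ as the scalars $k$ and $w$, and a Lie algebra acts trivially on its cohomology. So the cohomology of $M$ with coefficients in $M$, $\MM$, $\End(M)$ or $\Hom(M,\MM)$ lives in the bidegrees satisfying
\begin{equation}\label{adm}
k\equiv w\equiv0\pmod5,\qquad k\equiv w\pmod 2.
\end{equation}

\subsection{The two kinds of cocycles}

Let $\gamma$ be a derivation of a Lie algebra. Its square, in the sense of Gerstenhaber \cite{GER}, is the $2$-cocycle
$$\Sq(\gamma)(a,b)=\sum_{i=1}^{4}\frac{[\gamma^i(a),\gamma^{5-i}(b)]}{i!\,(5-i)!}.$$
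If $\gamma$ has bidegree $(k,w)$, then $\Sq(\gamma)$ has bidegree $(5k,5w)$.

Now let $\gamma\in\Der L$ and put $z_l=x_l^{(5^{n_l})}$. Multiplying the values of $\gamma$ by $z_l$ gives a cochain $z_l\gamma\in C^1(L,\MM)$. We define
$$\psi_l(\gamma):=\d(z_l\gamma),\quad\text{that is,}\quad \psi_l(\gamma)(a,b)=[z_l\gamma(a),b]+[a,z_l\gamma(b)]-z_l\gamma([a,b]).$$
The $\Delta_i$ are derivations of $\MM$ with common kernel $L$, so they are endomorphisms of the $L$-module $\MM$. Since
\begin{equation}\label{Deltaz}
\Delta_i\circ(z_l\gamma)=\delta_{il}\,\gamma
\end{equation}
is a cocycle, we have $\Delta_i\circ\psi_l(\gamma)=0$. Thus $\psi_l(\gamma)$ takes values in $L$ and belongs to $Z^2(L,L)$.

\section{Strategy of the proof of the Main Theorem}

We begin with the lower bound for $M$. The first two evaluations below come from \cite[Section 3]{VIV3}.

\begin{lem}\label{indep}
The five classes $\Sq(\gamma)$, $\gamma\in\NN$, are independent in $H^2(M,\MM)$, and hence in $H^2(M,M)$.
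\end{lem}
\begin{proof}
Their bidegrees $(-5,\pm5)$, $(-10,0)$, $(-15,\pm5)$ are distinct. By symmetry it suffices to show that $\Sq(\tD_2)$, $\Sq(1)$ and $\Sq(D_2)$ are not coboundaries. Put $b=xy^2D_1-y^3D_2$. The iterates of $\ad\tD_2$ and $\ad 1$ are
\begin{align*}
\ad\tD_2:&\quad yD_1\mapsto\tD_1\mapsto-1\mapsto D_2\mapsto0,&& y\tD_1\mapsto-y\mapsto yD_2\mapsto-\tD_2\mapsto0,\\
\ad 1:&\quad x\mapsto2\tD_2\mapsto2D_2\mapsto0,&& b\mapsto y^2\mapsto y\tD_1\mapsto yD_1\mapsto0.
\end{align*}
From the definition of $\Sq$ we get
$$\Sq(\tD_2)(yD_1,y\tD_1)=D_2,\qquad \Sq(1)(x,b)=D_1,\qquad \Sq(D_2)(y^3D_2,y^4D_2)=yD_2.$$
In each case the two arguments commute. A cochain $g\in C^1(M,\MM)$ of the relevant bidegree kills both of them, because $\MM_{<-3}=\MM_{-3,3}=0$. So $\d g$ vanishes on the pair.
\end{proof}

The rest of the proof has four steps.

\underline{STEP I}: In Proposition \ref{step1} we show that $H^1(M,\MM)$, $H^2(M,\MM)$ and $\Ext^1_M(M,\MM)$ vanish in non-negative degree.

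\underline{STEP II}: In Proposition \ref{step2} we treat the negative degrees and obtain
$$H^1(M,\MM)=\Ext^1_M(M,\MM)=0,\qquad H^2(M,\MM)=\bigoplus_{\gamma\in\NN}\langle\Sq(\gamma)\rangle_F.$$

\underline{STEP III}: In Proposition \ref{step3} we pass from $M$ to $L$:
$$H^1(L,\MM)=\bigoplus_{\gamma\in\EE}\langle\gamma\rangle_F,\qquad H^2(L,\MM)=\bigoplus_{\gamma\in\NN\cup\EE}\langle\Sq(\gamma)\rangle_F.$$

\underline{STEP IV}: In Proposition \ref{step4} we show that $H^1(L,L)=H^1(L,\MM)$ and that there is an exact sequence
$$0\to\bigoplus_{l=1}^2\bigoplus_{\gamma\in\EE}\langle\psi_l(\gamma)\rangle_F\to H^2(L,L)\to H^2(L,\MM)\to0.$$

All the summands displayed are one-dimensional. So the last two steps give Theorem \ref{main}, the dimension being $5+(n-2)+2(n-2)=3n-1$. They also recover the known description of the derivations (see \cite{KUZ} and \cite[Chapter 7]{STR}):
\begin{equation}\label{der}
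\Der L=L\oplus\langle\EE\rangle_F.
\end{equation}

\section{Step I: Vanishing in non-negative degree}

We first record the advantage of taking coefficients in $\MM$.

\begin{lem}\label{rel}
Let $\g$ be $M$ or $M_{<0}$, and let $V$ be $F$ or $M$. Every class in $H^r(\g,\Hom(V,\MM))$ is represented by a cocycle relative to $M_{-3}$. Such a cocycle takes values in $\Hom(V,M)$.
\end{lem}
\begin{proof}
By (\ref{koszul}) with $q_1=q_2=1$, we have $H^s(M_{-3},\MM)=0$ for $s>0$. The module $\Lambda^r(\g/M_{-3})\otimes V$ has a finite filtration with trivial $M_{-3}$-modules as quotients. So in (\ref{HS}) for $\h=M_{-3}$ we have $E_1^{r,s}=0$ for $s>0$, which is the first claim. A relative cocycle is a map $\Lambda^r\g\otimes V\to\MM$ commuting with $D_1$ and $D_2$. Its source is killed by $D_1^5$ and $D_2^5$, so its image lies in $M$.
\end{proof}

\begin{lem}\label{neg}
We have $H^s(M_{<0},\MM)_k=0$ if $s\leq1$ and $k\geq0$, and also if $s=2$ and either $k=0$ or $k\geq3$.
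\end{lem}
\begin{proof}
Take a cocycle of degree $k$ relative to $M_{-3}$. As $M_{-3}$ is central in $M_{<0}$, its values are killed by $M_{-3}$, so they lie in $M_{<0}$. This settles $s=0$.

For $s=1$ the cocycle is a derivation of $M_{<0}$, and it is determined by its restriction to the generating subspace $M_{-1}$. Hence it is zero if $k>0$, and it is induced by an element of $M_0$ if $k=0$.

For $s=2$, the degrees occurring in $\Lambda^2(M_{<0}/M_{-3})$ are at least $-3$, so the cocycle is zero if $k\geq3$. If $k=0$, it defines a graded deformation of $M_{<0}$ over $F[\epsilon]/(\epsilon^2)$. In this deformation the elements $\tD_1$, $\tD_2$, $e=[\tD_1,\tD_2]$, $[e,\tD_1]$, $[e,\tD_2]$ form a basis with the undeformed multiplication table. So the cocycle is a coboundary.
\end{proof}

\begin{pro}\label{step1}
For $k\geq0$ we have
$$H^1(M,\MM)_k=H^2(M,\MM)_k=\Ext^1_M(M,\MM)_k=0.$$
\end{pro}
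\begin{proof}
By (\ref{adm}) we may assume that $5$ divides $k$. Use (\ref{HS}) with $\h=M_{<0}$, and filter $\Lambda^r(M/M_{<0})$ by degree. The degree $k$ part of $E_1^{r,s}$ is then built from subquotients of the groups $H^s(M_{<0},\MM)_{k+j}$, where $j\geq0$, and $j=0$ if $r=0$. For $r+s\leq2$ these groups vanish by Lemma \ref{neg}. This proves the statement for $H^1$ and $H^2$.

By Lemma \ref{rel}, a class in $\Ext^1_M(M,\MM)_{k,w}$ is represented by a map $(M/M_{-3})\otimes M\to M$ commuting with $D_1,D_2$. If this map is non-zero, its image contains a non-zero element killed by $D_1$ and $D_2$, that is, an element of $M_{<0}$. The source has degrees at least $-5$, so $k\leq4$. By (\ref{adm}) we are left with $k=0$ and $w\in10\,\Z$.

Let $0\to M\to V\to M\to0$ be the corresponding extension. It is bigraded, with the weights of the submodule shifted by $-w$. Choose a lift $v_1\in V_{-3,-1}$ of $D_1$. Then $v_2=-(xD_2)v_1$ lifts $D_2$. Since $V_{-2,\pm2}=0$, we have $y\cdot v_1=x\cdot v_2=0$. Also $M_{<0}$ kills $v_1$ and $v_2$. From $x_iD_j=[x_i,\tD_j]$ we get
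$$(yD_j)v_1=(xD_j)v_2=0\qquad(j=1,2).$$
In particular $0=(xD_1)v_2=-(xD_2)\bigl((xD_1)v_1+v_1\bigr)$. As $xD_2$ is injective on $V_{-3,-1}$, this gives $(xD_1)v_1=-v_1$. Commuting $yD_j$ past $xD_2$ now gives $(yD_j)v_2=-v_j$.

Thus $\langle v_1,v_2\rangle_F$ is stable under $M_{\leq0}$. By the Poincar\'e--Birkhoff--Witt theorem it is the whole degree $-3$ part of the submodule $V'$ which it generates. So $V'$ does not contain the simple submodule $M$, and therefore it is a complement to it.
\end{proof}

\section{Step II: Deforming $M$ together with its adjoint module}

The aim of this section is the following result.

\begin{pro}\label{step2}
We have $H^0(M,\MM)=H^1(M,\MM)=\Ext^1_M(M,\MM)=0$. The classes $\Sq(\gamma)$, $\gamma\in\NN$, form a basis of $H^2(M,\MM)$.
\end{pro}

Fix a bidegree $(k,w)$ satisfying (\ref{adm}), with $k<0$, and let $\epsilon^2=0$. A \emph{pair} $(\phi,c)$ consists of a cocycle $\phi\in Z^2(M,M)$ and a bilinear map $c:M\times M\to M$, both of bidegree $(k,w)$, with the following property. The formula $a*m=[a,m]+\epsilon c(a,m)$ makes $V=M\oplus\epsilon M$ a module over the Lie algebra $\g=M\oplus\epsilon M$ with bracket $\{a,b\}=[a,b]+\epsilon\phi(a,b)$. Explicitly,
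\begin{equation}\label{pair}
\begin{split}
c([a,b],m)+[\phi(a,b),m]={}&[a,c(b,m)]-[b,c(a,m)]\\
&+c(a,[b,m])-c(b,[a,m]).
\end{split}
\end{equation}
Both $\g$ and $V$ are bigraded if $\epsilon$ is given bidegree $(-k,-w)$. The pair is \emph{trivial} if, for some $g,h\in\End(M)_{k,w}$,
$$\phi=\d g,\qquad c(a,m)=[g(a),m]+[a,h(m)]-h([a,m]).$$
Let $P_{k,w}$ be the space of pairs modulo the trivial ones. The adjoint module of $\g$ shows that $(\phi,\phi)$ is always a pair. Therefore $(\phi,c)\mapsto(\phi,c-\phi)$ induces an isomorphism
\begin{equation}\label{P}
P_{k,w}\cong H^2(M,M)_{k,w}\oplus\Ext^1_M(M,M)_{k,w}.
\end{equation}
Triviality can be tested on very few values.

\begin{lem}\label{crit}
If $\phi(M_0,M_2)=0$ and $c(M_1+M_2,\omega)=0$, then the pair $(\phi,c)$ is trivial.
\end{lem}
\begin{proof}
Let $\mathfrak u$ be the $F$-subalgebra of $\g$ generated by $M_1+M_2$. By hypothesis $\mathfrak u*\omega=0$. Since $k\leq-5$, the hypothesis on $\phi$ gives $\phi(M_{\leq0},M_{\leq2})=0$. So $M_{\leq0}$ is a subalgebra of $\g$, and $\mathfrak s=M_{\leq0}\oplus\mathfrak u$ is stable under bracketing with $M_1+M_2$, hence with $\mathfrak u$. Thus $\mathfrak s$ is a bigraded subalgebra. It maps onto $M$ by Lemma \ref{gen}.

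As $M$ is simple, $\mathfrak s\cap\epsilon M$ is $0$ or $\epsilon M$. In the second case $\epsilon D_1$, which has positive degree, lies in $\mathfrak u$. This is impossible, because $(\epsilon D_1)*\omega=\epsilon[D_1,\omega]\neq0$. So $\mathfrak s$ is a complement to $\epsilon M$ in $\g$.

The $\mathfrak s$-submodule of $V$ generated by $\omega$ is $V'=U(M_{\leq0})*\omega$. It lies in degrees at most $23$, so it does not contain $\epsilon\omega$. By simplicity again, it is a complement to $\epsilon M$ in $V$. Writing $\mathfrak s=\{a-\epsilon g(a)\}$ and $V'=\{m-\epsilon h(m)\}$ gives the required maps $g$ and $h$.
\end{proof}

\begin{lem}\label{bound}
Let $w\geq0$. Then $\dim P_{k,w}\leq1$ if $(k,w)$ is $(-5,5)$, $(-10,0)$ or $(-15,5)$, and $P_{k,w}=0$ otherwise.
\end{lem}
\begin{proof}
For a pair $(\phi,c)$ define $\delta:M_{>0}\to M$ by $\delta(a)=c(a,\omega)$. This map has bidegree $(23+k,w+1)$, so the weights in $\delta(M_1+M_2)$ are at least $w-1$.

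\smallskip
\fbox{$k=-5$} Here $w\geq5$, while $M_{19}+M_{20}$ has weights at most $2$. Hence $\delta(M_1+M_2)=0$. By weights, the map $\phi:M_0\times M_2\to M_{-3}$ is zero if $w>5$, and it is determined by $\phi(yD_1,y\tD_1)\in FD_2$ if $w=5$. We conclude by Lemma \ref{crit}.

\smallskip
From now on $k\leq-10$. Then $\phi(M_i,M_j)=0$ for $i+j\leq6$, so by Lemma \ref{crit} the pair is trivial as soon as $\delta(M_1+M_2)=0$. This holds by degrees if $k\leq-30$. It holds by weights if $w\geq10$, and also if $(k,w)=(-25,5)$, where the values lie in $M_{-1}+M_0$. Three cases remain.

In these cases we use two facts. First, (\ref{pair}) with $m=\omega$ gives
\begin{equation}\label{leib}
\delta[a,b]=[\delta a,b]+[a,\delta b]\qquad(a\in M_i,\ b\in M_j,\ i,j\geq1,\ i+j\leq6).
\end{equation}
Second, adding a trivial pair with $g=0$ allows us to add to $\delta$ the map $\ad m$, for any $m\in M_{23+k,w+1}$.

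\smallskip
\fbox{$(k,w)=(-15,5)$} The only possible non-zero values on the monomials of $M_1+M_2$ are $\delta(y)=\alpha x^4D_2$ and $\delta(y\tD_1)=\beta x^4$. Applying (\ref{leib}) to $[x,y\tD_1]=[y,x\tD_1]$ gives
$$\beta[x,x^4]=\alpha[x^4D_2,x\tD_1].$$
Both brackets equal $x^4\tD_2$. So $\alpha=\beta$, and $\dim P_{k,w}\leq1$.

\smallskip
\fbox{$(k,w)=(-20,0)$} Here $\delta(x)\in Fx^2$ and $\delta(y)\in Fxy$. Since $[xyD_2,x]=-2x^2$ and $[xyD_2,y]=-xy$, we may assume that $\delta(f)=\alpha xf$ for all $f\in M_1$. The relation $[x,y\tD_j]=[y,x\tD_j]$ then gives $x\,\delta(y\tD_j)=y\,\delta(x\tD_j)$. So there are $G_1,G_2\in M_0$ with $\delta(f\tD_j)=f\ti G_j$ for $f\in M_1$, and $G_2\in FxD_2$ by weights.

The element $x^2D_1+xyD_2$ commutes with $M_1$ and sends $x\tD_2$ to $x^2\tD_2$. So we may also assume that $G_2=2\alpha xD_2$. Applying $\delta$ to
\begin{equation}\label{xy}
[x,y]=-2(x\tD_1+y\tD_2)
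\end{equation}
gives $xG_1+yG_2=2\alpha x(xD_1+yD_2)$, whence $G_1=2\alpha xD_1$. Thus $\delta$ is multiplication by $2\alpha x$ on $M_2$, and $\delta(x^2D_2)=\delta[x,x\tD_2]=3\alpha x^3D_2$.

Finally, $\ti E=x\tD_1+2y\tD_2$ commutes with $x^2D_2$. Hence
$$0=3\alpha[x^3D_2,\ti E]+2\alpha[x^2D_2,x\ti E]=-3\alpha x^3\tD_2.$$
So $\alpha=0$, and the pair is trivial.

\smallskip
\fbox{$(k,w)=(-10,0)$} The value $\delta(x\tD_2)$ is a multiple of $x^4y^2D_2=[x^3y^2,x\tD_2]$, so we may assume that it is zero. The other values have the form
$$\begin{sis}
&\delta(x)=a_1x^4y\tD_1+a_2x^3y^2\tD_2,\qquad \delta(y)=b_1x^3y^2\tD_1+b_2x^2y^3\tD_2,\\
&\delta(x\tD_1)=R=r_1x^4y^2D_1+r_2x^3y^3D_2,\\
&\delta(y\tD_2)=S=s_1x^4y^2D_1+s_2x^3y^3D_2,\\
&\delta(y\tD_1)=T=t_1x^3y^3D_1+t_2x^2y^4D_2.
\end{sis}$$
It suffices to show that they all vanish if $s_1=0$.

From $[y\tD_2,x\tD_2]=0$ we get $0=[S,x\tD_2]=3s_2x^4y^2\tD_2$, so $S=0$. The relations $[x\tD_1,y\tD_1]=0$ and $[x\tD_1,y\tD_2]=[y\tD_1,x\tD_2]$ now give $[R,y\tD_j]=[T,x\tD_j]$ for $j=1,2$. These brackets are
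$$\begin{sis}
&[R,y\tD_1]=(4r_1+2r_2)x^3y^3\tD_1+2r_2x^2y^4\tD_2,\\
&[T,x\tD_1]=(4t_1+3t_2)x^3y^3\tD_1+3t_2x^2y^4\tD_2,\\
&[R,y\tD_2]=3r_1x^4y^2\tD_1+(3r_1+4r_2)x^3y^3\tD_2,\\
&[T,x\tD_2]=2t_1x^4y^2\tD_1+(2t_1+4t_2)x^3y^3\tD_2.
\end{sis}$$
The first two give $(t_1,t_2)=(r_1,-r_2)$, and then the last two give $r_1=r_2=0$. So $\delta(M_2)=0$, and (\ref{xy}) gives $a_i=b_i$.

It follows that $\delta(x^2)=\delta[x\tD_1,x\tD_2]=0$, and that
$$\delta(x^2D_2)=[\delta x,x\tD_2]=0,\qquad \delta(y^2D_1)=[\delta y,y\tD_1]=-b_2x^2y^4.$$
Applying $\delta$ to $[x^2D_2,y]=x^2$ and to $[y^2D_1,y]=0$, we obtain
$$\begin{sis}
&0=[x^2D_2,\delta y]=(3b_2-2b_1)x^4y^2\tD_2,\\
&0=-b_2[x^2y^4,y]+[y^2D_1,\delta y]=(3b_1-3b_2)x^2y^4\tD_1.
\end{sis}$$
Hence $b_1=b_2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step2}]
By Lemma \ref{rel}, every class in these groups comes from the corresponding group with coefficients in $M$. In particular $H^0(M,\MM)=0$. For the other groups, Proposition \ref{step1}, condition (\ref{adm}) and symmetry allow us to assume $k\leq-5$ and $w\geq0$.

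A derivation of $M$ of such a bidegree kills $M_{\leq1}$. It also kills $M_2$: by degrees if $k\leq-10$, and because $w\geq5$ if $k=-5$. So it is zero by Lemma \ref{gen}.

In each of the three exceptional bidegrees of Lemma \ref{bound}, the first summand of (\ref{P}) contains a non-zero square, by Lemma \ref{indep}. So the second summand always vanishes, and the first is spanned by the squares. These are independent in $H^2(M,\MM)$ by the same lemma.
\end{proof}

\section{Step III: Reduction to $M$-relative cohomology}

We now use the spectral sequence (\ref{HS}) for $M\subset L$. The next two lemmas describe the relative cochains.

\begin{lem}\label{prod}
The space $\Hom_M(M,\MM)$ is spanned by the inclusion, and the space $\Hom_M(M\otimes M,\MM)$ is spanned by the bracket.
\end{lem}
\begin{proof}
All these maps take values in $M$, since their sources are killed by $D_1^5$ and $D_2^5$. The first claim is then Schur's lemma.

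Let $\mathfrak n=FxD_2+M_{>0}$. The line $FD_1$ is stable under the complementary subalgebra $M_{<0}+\langle yD_1,xD_1,yD_2\rangle_F$, so $U(\mathfrak n)D_1=M$. As $\mathfrak n$ kills $\omega$, the submodule of $M\otimes M$ generated by $D_1\otimes\omega$ contains $M\otimes\omega$. The elements $m$ for which it contains $M\otimes m$ form an ideal, so this submodule is all of $M\otimes M$.

An invariant map $\mu$ is therefore determined by $m=\mu(D_1\otimes\omega)$. The tensor $D_1\otimes\omega$ is killed by $xD_1$, $yD_2$, $\tD_2$ and $y\tD_2$, so $m$ commutes with these four elements. The first two force
$$m=\alpha_1xD_1+\alpha_2yD_2+\alpha_3x^2y^2+\alpha_4x^4y^3\tD_1+\alpha_5x^3y^4\tD_2.$$
Then $0=[m,\tD_2]=(2\alpha_1+\alpha_2)\tD_2+\alpha_3x^2y^2D_2+\alpha_4x^4y^3$, and after that $0=[m,y\tD_2]=2(\alpha_1+\alpha_2)y\tD_2$. Only $\alpha_5$ can be non-zero.
\end{proof}

Let $B\subset\End(L)$ be the unital algebra generated by $\xi_1=D_1^5$ and $\xi_2=D_2^5$:
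$$B=F[\xi_1,\xi_2]/(\xi_1^{5^{n_1-1}},\xi_2^{5^{n_2-1}}).$$
It is local, with maximal ideal $\m$ and with a one-dimensional socle $F\sigma$. It commutes with the action of $M$. Moreover $L$ is a free $B$-module, and $\sigma L=M$. For $P\in B\otimes B$ put
$$\mu_P:=[-,-]\circ P:\ L\otimes L\to L.$$

We need the following remark. If some linear maps defined on $L^{\otimes r}$ have $F$-independent restrictions to $M^{\otimes r}$, then they are independent over $B^{\otimes r}$, acting by composition on the right. Indeed, a non-zero module of relations has non-zero socle. So it contains a relation whose coefficients are scalar multiples of $\sigma^{\otimes r}$, and the image of $\sigma^{\otimes r}$ is $M^{\otimes r}$.

\begin{lem}\label{Bmod}
We have $\Ext^1_M(L/M,\MM)=0$ and $\Hom_M(L,\MM)=B$. The map $P\mapsto\mu_P$ is a bijection from $B\otimes B$ onto $\Hom_M(L\otimes L,\MM)$.
\end{lem}
\begin{proof}
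Let $J$ run through a composition series of $B$. By freeness, the submodules $JL$ form a filtration of $L$ of length $\dim B$, starting with $\sigma L=M$, whose quotients are all isomorphic to the $M$-module $L/\m L\cong M$. The first claim now follows from Proposition \ref{step2}. By Lemma \ref{prod}, the two spaces of homomorphisms have dimensions at most $\dim B$ and $(\dim B)^2$. The first contains $B$, and $P\mapsto\mu_P$ is injective by the remark.
\end{proof}

\begin{pro}\label{step3}
The classes of the $\gamma\in\EE$ form a basis of $H^1(L,\MM)$. The classes $\Sq(\gamma)$, $\gamma\in\NN\cup\EE$, form a basis of $H^2(L,\MM)$.
\end{pro}
\begin{proof}
In (\ref{HS}) for $M\subset L$ we have $E_1^{0,0}=E_1^{0,1}=E_1^{1,1}=0$, by Proposition \ref{step2} and Lemma \ref{Bmod}. So $H^1(L,\MM)=H^1(L,M;\MM)$, and there is an exact sequence
$$0\to H^2(L,M;\MM)\to H^2(L,\MM)\to H^2(M,\MM).$$
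The cocycles $\Sq(\gamma)$, $\gamma\in\NN$, restrict to a basis of the last group. It remains to compute the relative groups.

Write elements of $B^{\otimes r}$ as polynomials in pairs of variables $\xi,\eta,\zeta$. By Lemma \ref{Bmod}, the relative $1$-cochains are the elements $g\in\m$, and the relative $2$-cochains are the $\mu_P$ with $P\in\m\otimes\m$ symmetric. Since the $\xi_i$ are derivations,
\begin{equation}\label{cob}
\d g=\mu_P\quad\text{with}\quad P(\xi,\eta)=g(\xi)+g(\eta)-g(\xi+\eta).
\end{equation}
Let $J_1,J_2,J_3$ send $a\otimes b\otimes c$ to $[a,[b,c]]$, $[b,[c,a]]$, $[c,[a,b]]$. Then
$$\d\mu_P=J_1\circ Q(\xi,\eta,\zeta)+J_2\circ Q(\eta,\zeta,\xi)+J_3\circ Q(\zeta,\xi,\eta),$$
where $Q(\xi,\eta,\zeta)=P(\eta,\zeta)+P(\xi,\eta+\zeta)$. We have $J_1+J_2+J_3=0$. On the other hand $J_1$ and $J_3$ are independent on $M^{\otimes3}$, as one sees by taking $a=b$ and then $b=c$. By the remark, $\d\mu_P=0$ if and only if $Q$ is invariant under cyclic permutations, that is,
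\begin{equation}\label{coc}
P(\eta,\zeta)+P(\xi,\eta+\zeta)=P(\xi,\eta)+P(\xi+\eta,\zeta).
\end{equation}

Regard $B$ as a Hopf algebra with $\xi_1,\xi_2$ primitive. Its dual is a truncated divided power algebra, so
$$B^*=F[y_\gamma:\gamma\in\EE]/(y_\gamma^5),$$
where $y_\gamma$ is dual to $\gamma$ in the monomial basis of $B$. By (\ref{cob}), the relative $1$-cocycles are the primitive elements of $B$. These have basis $\EE$, which proves the first claim.

Now view $P$ as a symmetric bilinear form on $B^*$. Equation (\ref{coc}) says that $P$ is the factor set of a commutative square-zero extension of the algebra $B^*$ by its residue field $F$. This extension splits exactly when $P$ has the form (\ref{cob}). Every lift of $y_\gamma$ has fifth power $P(y_\gamma^4,y_\gamma)\in F$. So the extension splits if and only if these $n-2$ scalars vanish.

Finally, for $\gamma\in\EE$ we have $\Sq(\gamma)=\mu_{P_\gamma}$ with
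$$P_\gamma=\sum_{i=1}^4\frac{\gamma^i\otimes\gamma^{5-i}}{i!\,(5-i)!},\qquad P_\gamma(y_{\gamma'}^4,y_{\gamma'})=\delta_{\gamma\gamma'}.$$
So these squares form a basis of $H^2(L,M;\MM)$.
\end{proof}

\section{Step IV: Return to adjoint coefficients}

The next proposition completes the proof of Theorem \ref{main}.

\begin{pro}\label{step4}
The map $H^1(L,L)\to H^1(L,\MM)$ is bijective. The map $H^2(L,L)\to H^2(L,\MM)$ is surjective, and the classes $\psi_l(\gamma)$, for $l=1,2$ and $\gamma\in\EE$, form a basis of its kernel.
\end{pro}
\begin{proof}
Both maps are surjective, because the cocycles of Proposition \ref{step3} take values in $L$. For the same reason $\Delta_1$ and $\Delta_2$ act as zero on $H^1(L,\MM)$. By (\ref{koszul}) we have an exact sequence of $L$-modules
$$0\to\MM/L\xrightarrow{(\Delta_1,\Delta_2)}\MM\oplus\MM\xrightarrow{(\Delta_2,-\Delta_1)}\MM\to0.$$
Since $H^0(L,\MM)=0$, it gives
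$$H^0(L,\MM/L)=0,\qquad H^1(L,\MM/L)\cong H^1(L,\MM)\oplus H^1(L,\MM).$$
By (\ref{Deltaz}), the cochains $z_l\gamma$ modulo $L$ form a basis of $H^1(L,\MM/L)$.

Now consider the long exact sequence of $0\to L\to\MM\to\MM/L\to0$. It shows that the first map of the statement is injective. It also shows that the connecting homomorphism identifies $H^1(L,\MM/L)$ with the kernel of the second map. This homomorphism sends $z_l\gamma$ to $\psi_l(\gamma)$.
\end{proof}

\section{The versal deformation}

In this section $F$ is algebraically closed, and we prove Theorem \ref{global}.

\subsection{Construction of the family}

To integrate the cocycles $\psi_l(\gamma)$ we deform the equations of $A(\un)$. Let $R=F[u_{l,\gamma}]$, with $l=1,2$ and $\gamma\in\EE$, and put
$$\Delta_l^u:=\Delta_l-\sum_{\gamma\in\EE}u_{l,\gamma}\,\gamma\ \in R[D_1,D_2].$$
Let $\widehat A_R$ be the algebra of formal divided power series in $x_1,x_2$ over $R$. It is the $R$-dual of $R[D_1,D_2]$. The $\Delta_l^u$ are derivations of $\widehat A_R$, so their common kernel $A_u$ is a subalgebra stable under $D_1,D_2$. The formulas (\ref{bracket}) define a Lie algebra $L_u:=M(A_u)$ over $R$; the Jacobi identity follows from that of $\MM$ by linearity and continuity.

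\begin{lem}\label{Lu}
Truncation of series is an isomorphism of $R$-modules $L_u\to L\otimes R$, compatible with base change. Modulo $(u)^2$, it carries the bracket of $L_u$ to $[-,-]+\sum u_{l,\gamma}\psi_l(\gamma)$.
\end{lem}
\begin{proof}
The ring $R[D_1,D_2]/(\Delta_1^u,\Delta_2^u)$ can be presented by the $n$ generators $D_i^{5^j}$, $0\leq j<n_i$, and by $n$ relations expressing their fifth powers as linear forms in them. So it is free over $R$, with basis the monomials $D_1^aD_2^b$ with $a<5^{n_1}$ and $b<5^{n_2}$. Its dual is $A_u$, which proves the first claim. By (\ref{Deltaz}), the inverse of truncation is $m\mapsto m+\sum u_{l,\gamma}z_l\gamma(m)$ modulo $(u)^2$. This gives the second claim.
\end{proof}

The squares are integrated by Artin--Hasse exponentials, through the identity used by Mattarei in \cite{MAT}. The resulting deformations are semitrivial in the terminology of \cite{BLLS}.

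\begin{lem}\label{AH}
Let $\mu$ be a Lie bracket on a finite free module over a commutative $F$-algebra $S$, and let $\gamma$ be a derivation of $\mu$. Let $E(X)$ be the reduction modulo $5$ of $\exp(\sum_{i\geq0}X^{5^i}/5^i)$. Then the bracket
$$\mu'(a,b)=E(s\gamma)^{-1}\mu\bigl(E(s\gamma)a,E(s\gamma)b\bigr)$$
over $S[[s]]$ is defined over $S[[t]]$, where $t=s^5$. Moreover $\mu'\equiv\mu+t\,\Sq(\gamma)$ modulo $t^2$.
\end{lem}
\begin{proof}
With $X=\gamma\otimes1$ and $Y=1\otimes\gamma$, the Leibniz rule gives $\mu'=\mu\circ\Phi$, where $\Phi=E(sX)E(sY)E(sX+sY)^{-1}$. This series is the reduction of
$$\exp\Bigl(\sum_{i\geq1}s^{5^i}\,\frac{X^{5^i}+Y^{5^i}-(X+Y)^{5^i}}{5^i}\Bigr),$$
which involves only powers of $s^5$. The coefficient of $s^5$ is $-4!\sum_{i=1}^4\frac{X^iY^{5-i}}{i!\,(5-i)!}$, and $-4!=1$ in $F$.
\end{proof}

Each $\gamma\in\NN\cup\EE$ has the form $(\ad e)^{5^j}$ with $e\in L$. The same expression defines a derivation of any deformation of $L$. Starting from $L_u$, we can therefore apply Lemma \ref{AH} to these $n+3$ derivations one after the other, each time with a new variable $t_\gamma$.

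\begin{pro}\label{versal}
The resulting Lie algebra over $F[[u_{l,\gamma},t_\gamma]]$ is a miniversal deformation of $L$. After adjoining fifth roots of the $t_\gamma$, it becomes isomorphic to the base change of $L_u$.
\end{pro}
\begin{proof}
By Lemmas \ref{Lu} and \ref{AH}, the first order terms of the bracket are the cocycles of Theorem \ref{main}. So a classifying map from the miniversal deformation ring to $F[[u,t]]$ is bijective on cotangent spaces. A map of complete Noetherian local $F$-algebras with this property, whose target is a power series ring, is an isomorphism. The second claim holds by construction.
\end{proof}

\subsection{The fibres}

Let $\DD=\Der L$. For $m\geq0$, let $\DD^m\subset\DD$ be the span of all $(\ad e)^{5^j}$ with $e\in L$ and $0\leq j\leq m$. For $m\geq1$ put $K^m=\{\theta\in\DD:\theta^{5^m}\in\DD^{m-1}\}$. These sets are stable under the automorphisms of $L$.

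\begin{lem}\label{powers}
We have
$$\DD^m=L+\langle D_i^{5^j}:j\leq m\rangle_F,\qquad K^m=L_{\geq-2}+\langle D_i^{5^j}:j\geq0,\ j+m\geq n_i\rangle_F.$$
In particular $\dim\DD^{m-1}=\dim L-2+\min(m,n_1)+\min(m,n_2)$ for $m\geq1$.
\end{lem}
\begin{proof}
By (\ref{der}) we have $[\DD,\DD]\subset L$. So, by Jacobson's formula, the fifth power map of $\DD$ is additive modulo $L$. The fifth power of a homogeneous element of $L_{\geq-2}$ has degree at least $-10$, hence is inner by (\ref{der}). Write $\theta\in\DD$ as $e+\sum_{i,\,j\geq0}\lambda_{ij}D_i^{5^j}$ with $e\in L_{\geq-2}$. Induction on $m\geq1$ gives
$$\theta^{5^m}\equiv\sum_{i,j}\lambda_{ij}^{5^m}D_i^{5^{j+m}}\quad\text{modulo}\quad L+\langle D_i^{5^j}:j<m\rangle_F.$$
Both formulas follow.
\end{proof}

The next result is due to Kuznetsov (\cite{KUZ}, see also \cite[Chapter 6]{STR}). We deduce it from Theorem \ref{main}.

\begin{pro}[Kuznetsov]\label{filtered}
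A finite-dimensional Lie algebra with a finite descending filtration whose associated graded algebra is $L$, graded by the degree, is isomorphic to $L$.
\end{pro}
\begin{proof}
Let $\mu$ be the bracket of $L$, and let $X^+$ be the variety of Lie brackets in $\mu+C^2(L,L)_{>0}$. We must show that they are all isomorphic to $\mu$. The group $U=1+\End(L)_{>0}$ acts on $X^+$. Let $G$ be the stabilizer of $\mu$, with its reduced structure.

Let $\nu$ be the number of triples $(i,l,m)$ with $1\leq m<\min(n_i,n_l)$. The squares in Theorem \ref{main} have negative degree, and $\psi_l(D_i^{5^m})$ has degree $3(5^{n_l}-5^m)$. Hence $\dim H^2(L,L)_{>0}=\nu$.

An element $\theta\in{\rm Lie}(G)$ lies in $\DD_{>0}=L_{>0}$ and normalizes every $K^m$. For a triple as above, $D_l^{5^{n_l-m}}$ lies in $K^m$, and hence so does $[D_l^{5^{n_l-m}},\theta]$. Since $m<n_i$, the coefficient of $D_i$ in this bracket is zero. In other words, the basis element $x_l^{(5^{n_l-m})}D_i$ of $L_{>0}$ does not occur in $\theta$. These are $\nu$ independent conditions, so $\dim G\leq\dim Z^1(L,L)_{>0}-\nu$. Therefore
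$$\dim U\mu\geq\dim B^2(L,L)_{>0}+\nu=\dim Z^2(L,L)_{>0}\geq\dim T_\mu X^+.$$
So $X^+$ is smooth at $\mu$, and the orbit $U\mu$ contains a neighbourhood of $\mu$. Rescaling by the grading moves any point of $X^+$ into this neighbourhood.
\end{proof}

\begin{lem}\label{fibres}
Every geometric fibre of $L_u$ is a Melikian algebra. If $n_1<m_1\leq m_2<n_2$ and $m_1+m_2=n$, then $M(\um)$ degenerates to $L$.
\end{lem}
\begin{proof}
After enlarging $F$, we may give the parameters $u$ values in $F$. The ideal $I=(\Delta_1^u,\Delta_2^u)$ of $F[D_1,D_2]$ has colength $5^n$. It is generated by two additive polynomials without linear terms. Choose such generators $r_1,r_2$ with the sum of their degrees minimal.

The top degree form of $r_i$ is $\ell_i^{5^{m_i}}$, with $\ell_i$ linear and $m_i\geq1$. If $\ell_1$ and $\ell_2$ were proportional, with $m_1\leq m_2$ say, we could lower the degree of $r_2$ by subtracting a multiple of $r_1^{5^{m_2-m_1}}$. So they are independent. Using ${\rm SL}_2$ and rescaling the $r_i$, we may assume that $\ell_i=D_i$. Then $I$ has colength $5^{m_1+m_2}$, so $m_1+m_2=n$.

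The lowest degree term of any element of $A_u$ is killed by $D_1^{5^{m_1}}$ and $D_2^{5^{m_2}}$. Thus $\gr A_u\subset A(\um)$, with equality by dimensions. For the filtration induced by the degree we get $\gr L_u=M(\um)$. By Proposition \ref{filtered}, $L_u\cong M(\um)$.

For the second claim, consider the line in the parameter space on which
$$\Delta_1^u=D_1^{5^{n_1}}-\lambda D_2^{5^{m_2}},\qquad\Delta_2^u=D_2^{5^{n_2}}.$$
For $\lambda\neq0$, raising $\Delta_1^u$ to the power $5^{n_2-m_2}$ shows that $I=(D_1^{5^{m_1}},\Delta_1^u)$. The top degree forms of these generators are $D_1^{5^{m_1}}$ and $-\lambda D_2^{5^{m_2}}$. So the fibre is $M(\um)$ for $\lambda\neq0$, and it is $L$ for $\lambda=0$.
\end{proof}

\subsection{Lifting, and the end of the proof}

Let $\Lambda$ be the ring of Witt vectors of $F$.

\begin{lem}\label{nolift}
The algebra $L$ does not lift to a Lie algebra which is free as a module over $\Lambda/25$.
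\end{lem}
\begin{proof}
Lift the bracket to an alternating product $\mu_0$ of bidegree $(0,0)$ on a bigraded free module. Any lift has the form $\mu_0+5\phi$, and the Jacobi identity for it is an inhomogeneous linear equation on $\phi$. If $\phi$ is a solution, so is its component of bidegree $(0,0)$. Hence, if there is a lift, there is a bigraded one $\LL$.

Consider the subalgebra $\mathcal K=\bigoplus_i\LL_{i,-i}$. Its components for $i=-1,0,1,2,3$ reduce to
$$F\tD_2,\qquad\langle xD_1,yD_2\rangle_F,\qquad Fy,\qquad Fy\tD_1,\qquad Fy^2D_1,$$
and the others are zero. The component $\LL_{0,0}$ is abelian, since by Nakayama's lemma it maps isomorphically onto the diagonal endomorphisms of $\LL_{-1,-1}\oplus\LL_{-1,1}$.

Take homogeneous lifts $e$ of $\tD_2$ and $v_3$ of $y^2D_1$, and put $v_{i-1}=[e,v_i]$. Then $v_2,v_1,v_0$ reduce to $2y\tD_1$, $-2y$, $2yD_2$. We have $[v_0,e]=\lambda e$ with $\lambda\equiv2\pmod5$, and $[v_0,v_3]=\kappa v_3$ for some $\kappa$. It follows that $[v_0,v_i]=(\kappa+(3-i)\lambda)v_i$, and the case $i=0$ gives $\kappa=-3\lambda$.

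So the trace of $\ad v_0$ on $\mathcal K$ is $\lambda-\lambda-2\lambda-3\lambda=-5\lambda$, which is not zero in $\Lambda/25$. But $v_0=[e,v_1]$ is a commutator in $\mathcal K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Part (a) is Proposition \ref{versal}. It implies that $X_d$ is smooth at every bracket $\mu$ isomorphic to $L$.

Let $Y\subset X_d$ be the union of the finitely many orbits of Melikian algebras. It is constructible. Over the completed local ring of $X_d$ at $\mu$, the tautological Lie algebra is a base change of the miniversal one. So its geometric fibres are Melikian, by Proposition \ref{versal} and Lemma \ref{fibres}. Since completion is faithfully flat, $Y$ contains every generization of $\mu$, and hence a neighbourhood of $\mu$. This holds at all closed points of $Y$, so $Y$ is open.

In particular, an algebra which degenerates to $L$ is some $M(\um)$ with $m_1+m_2=n$. Assume $n_1\leq n_2$, as we may by symmetry. The dimension of the span of the operators $(\ad e)^{5^j}$, $j<n_1$, is lower semicontinuous on $X_d$. By Lemma \ref{powers} this gives
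$$2n_1\leq\min(n_1,m_1)+\min(n_1,m_2).$$
So $m_1,m_2\geq n_1$, which means that $|m_1-m_2|\leq|n_1-n_2|$. The converse follows from Lemma \ref{fibres}. In particular the orbit with $|m_1-m_2|\leq1$ is dense in $Y$. Hence $Y$ is irreducible, and this is its only open orbit. This proves (b) and (c).

For (d), choose a basis of $\LL$, and let $\mu\in X_d(F)$ be the resulting point. Let $\mathcal R$ be the completed local ring at $\mu$ of the scheme of Lie brackets over $\Lambda$. By smoothness, $\mathcal R/5\mathcal R$ is a power series ring $F[[T_1,\dots,T_r]]$. Hence $\mathcal R=\Lambda[[T_1,\dots,T_r]]/5J$ for some ideal $J$. If $J$ were proper, setting all $T_i=0$ would give a map $\mathcal R\to\Lambda/25$, contradicting Lemma \ref{nolift}. So $5=0$ in $\mathcal R$.

By faithful flatness, $5=0$ also in the local ring, at the image of $\mu$, of the scheme of Lie brackets over $\Z$. The ring $R$ of the statement is an algebra over this local ring, so $5=0$ in $R$.
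\end{proof}

\begin{thebibliography}{BLLS13}

\bibitem[BLLS13]{BLLS} Bouarroudj S., Lebedev A., Leites D., Shchepochkina I. Lie algebra deformations in characteristic 2. arXiv:1301.2781.

\bibitem[DK78]{DK} Dzhumadil'daev A.S., Kostrikin A.I. Deformations of the Lie algebra $W_1(m)$ (Russian). \emph{Trudy Mat. Inst. Steklov.} 148 (1978): 141--155.

\bibitem[DZ89]{DZ} Dzhumadil'daev A.S. Deformations of the Lie algebras $W_n(m)$ (Russian). \emph{Mat. Sb.} 180 (1989): 168--186.

\bibitem[GER64]{GER} Gerstenhaber M. On the deformation of rings and algebras. \emph{Ann. of Math.} 79 (1964): 59--103.

\bibitem[HS53]{HS} Hochschild G., Serre J.-P. Cohomology of Lie algebras. \emph{Ann. of Math.} 57 (1953): 591--603.

\bibitem[KUZ90]{KUZ} Kuznetsov M.I. On Lie algebras of contact type. \emph{Comm. Algebra} 18 (1990): 2943--3013.

\bibitem[MAT05]{MAT} Mattarei S. Artin--Hasse exponentials of derivations. \emph{J. Algebra} 294 (2005): 1--18.

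\bibitem[MEL80]{MEL} Melikian G.M. Simple Lie algebras of characteristic $5$ (Russian). \emph{Uspekhi Mat. Nauk} 35 (1980): 203--204.

\bibitem[MZ14]{MZ} Melikyan H., Zusmanovich P. Melikyan algebra is a deformation of a Poisson algebra. \emph{J. Phys. Conf. Ser.} 532 (2014): 012019. arXiv:1401.2566.

\bibitem[PS08]{PS} Premet A., Strade H. Simple Lie algebras of small characteristic VI. Completion of the classification. \emph{J. Algebra} 320 (2008). arXiv:0711.2899.

\bibitem[RUD71]{RUD} Rudakov A.N. Deformations of simple Lie algebras (Russian). \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971): 1113--1119.

\bibitem[STR04]{STR} Strade H. Simple Lie algebras over fields of positive characteristic I: Structure theory. \emph{De Gruyter Expositions in Mathematics} 38, Walter de Gruyter, Berlin, 2004.

\bibitem[VIV1]{VIV1} Viviani F. Infinitesimal deformations of restricted simple Lie algebras I. \emph{J. Algebra} 320 (2008): 4102--4131.

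\bibitem[VIV2]{VIV2} Viviani F. Infinitesimal deformations of restricted simple Lie algebras II. arXiv:math/0702499.

\bibitem[VIV3]{VIV3} Viviani F. Deformations of the restricted Melikian Lie algebra. arXiv:math/0702594.

\bibitem[VIV4]{VIV4} Viviani F. Simple finite group schemes and their infinitesimal deformations. arXiv:0811.2668.

\bibitem[ZUS03]{ZUS} Zusmanovich P. Deformations of $W_1(n)\otimes A$ and modular semisimple Lie algebras with a solvable maximal subalgebra. \emph{J. Algebra} 268 (2003): 603--635.

\end{thebibliography}
\end{document}
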